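\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\red}{\mathcal{R}}
\newcommand{\blue}{\mathcal{B}}
\newcommand{\dirs}{\mathcal{D}}
\newcommand{\rects}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\df}{\textbf}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Point processes with no invariant planar matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a mixing, isometry-invariant point process in the plane that
cannot be matched to an independent Poisson process of the same intensity,
in a translation-invariant way, by non-crossing line segments. This answers
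a question of Holroyd. The same process has no invariant fair allocation
with star-shaped cells. Its number variance in a square of side $t$ can be
made $O(t^{10/3+\eps})$ for any $\eps>0$. Straightness is essential: any
jointly ergodic pair of disjoint processes of equal finite intensity can be
matched invariantly by a locally finite family of disjoint polygonal arcs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\red$ and $\blue$ be simple point processes on $\R^2$ with disjoint
supports, whose points we call \df{red} and \df{blue}. A \df{matching} is a
random bijection between the red and the blue points, possibly using extra
randomness. Its \df{edges} are the closed line segments joining matched
pairs. It is \df{invariant} if its joint law with $\red$ and $\blue$ is
preserved by all translations, and \df{planar} if almost surely the edges
are pairwise disjoint. For a red or blue point $x$, let $N(x)$ be the number
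of other edges that meet the edge of $x$. The $p$th \df{crossing moment} of
an invariant matching is $\E\sum_{x\in[0,1]^2}N(x)^p$, the sum being over
red and blue points. It vanishes for a planar matching.

Peres asked in 2002 whether two independent Poisson processes of equal
intensity have an invariant planar matching; see \cite{hpps}. Holroyd
\cite{h} gave positive answers to several relaxations of this question. He
also asked \cite[Question~5]{h} whether there is \emph{any} jointly ergodic
pair of processes of intensity $1$ with no invariant planar matching. There
is no obstruction for finite sets of equal size in general position, since a
matching of minimum total length is planar. The impossibility results that
we know of concern other properties, such as minimality or local finiteness
\cite{h,hjw,hmo,hmo2}.

There is a parallel question for allocations. A \df{fair allocation} of a
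process of intensity $1$ assigns to its points disjoint measurable
\df{cells} of area $1$ that cover almost all of the plane. Invariance is
defined as before. For the Poisson process, Krikun \cite{krikun} obtained
connected cells, and Holroyd and Martin \cite{hm} obtained bounded connected
cells. Call a cell \df{star-shaped} if it contains the segment from its own
point to each of its elements. A convex cell that contains its point is an
example.

Here we answer Holroyd's question by an example that also rules out
star-shaped cells. It is a \df{Cox process}, that is, a Poisson process with
a random intensity function.

\begin{thm}\label{main}
Let $0<\gamma<1/3$. There exists an isometry-invariant mixing Cox process
$\blue$ of intensity $1$ on $\R^2$, satisfying
$\operatorname{Var}\blue([0,t]^2)\leq Ct^{4-2\gamma}$ for some $C$ and all
$t\geq1$, with both of the following properties.
\begin{itemize}
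\item[(a)] Let $\red$ be an independent Poisson process of intensity $1$.
Then $(\red,\blue)$ is mixing and has no invariant planar matching.
Moreover, every invariant matching has infinite $p$th crossing moment for
all $p>1/(1-3\gamma)$.
\item[(b)] There is no invariant fair allocation of $\blue$ with star-shaped
cells.
\end{itemize}
\end{thm}

The obstruction disappears when edges may bend.

\begin{thm}\label{arcs}
Let $\red$ and $\blue$ be jointly translation-invariant and ergodic simple
point processes on $\R^2$, with disjoint supports and equal finite
intensity. There exists a matching, together with disjoint polygonal arcs
joining the matched pairs, such that the whole configuration is invariant
and almost surely each bounded set meets only finitely many arcs.
\end{thm}

For Poisson processes, disjoint arcs and local finiteness were obtained
separately in \cite[Theorems 1(iv) and 3(ii)]{h}. Related invariant drawings
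of graphs appear in \cite{bt}.

The proof of Theorem~\ref{arcs} starts from the idea of \cite{hm}: inside each block of a
hierarchy, one can thread a new boundary between disjoint obstacles, and so
enclose a region that is exactly balanced. Our proof is an easy
adaptation of that construction. The proof of Theorem~\ref{main} also involves obstacles, namely
the edges of a hypothetical planar matching. A region whose boundary meets
few edges holds nearly equal numbers of red and blue points. Because the
obstacles are straight, we can draw a large such region so economically
that, whatever the matching, its point counts must be close to their means.
This is a contradiction wherever one colour has slightly higher intensity.

Three other ingredients have precedents. The exponent $2/3$ below is that of
the number of convex layers of a random set \cite{dalal}, a problem in which
parabolic coordinates like ours also appear \cite{cs}. The recursive
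subdivision resembles the hierarchical cuttings of \cite{chazelle}. The
point counts are controlled by chaining over boundary curves, as in
\cite{ls}.

Theorem~\ref{main} does not decide Peres's question, but it shows that a
positive answer cannot follow from mixing and local resemblance to a Poisson
process alone. We do not know whether the variance exponent $10/3$ can be
lowered, or whether one bend per arc suffices in Theorem~\ref{arcs}.

\section{Fences}\label{fences}

We first describe how to divide a square into thin pieces by curves that
follow a given set of segments. Everything in this section is deterministic.
We write $\leb$ for area, $\|\cdot\|$ for the Euclidean norm, and $A^\circ$
for the interior of $A$.

Let $K=[0,1]^2$, let $0<\eps<1/4000$, and put $\kappa=\eps^3/1000$. Fix a
finite set $Z\subset K^\circ$ that has an element within distance $\kappa$
of every point of $K$. Fix also a finite set $\dirs$ of unit vectors that
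has an element within distance $\kappa$ of every unit vector. Let $E$ be a
finite set of closed segments, none parallel to an element of $\dirs$. They
may cross each other and extend outside $K$.

For $u\in\dirs$ let $u^\perp$ be its rotation by a right angle, and define
\[
s(x)=s_u(x)=u^\perp\cdot x,\qquad q(x)=q_u(x)=u\cdot x+\kappa s(x)^2 .
\]
The map $(s,q)$ is an area-preserving homeomorphism of $\R^2$. On $K$ we
have $s^2\leq2$, and $q$ varies by less than $2$.

A \df{$u$-ascent} is a path that alternates two kinds of move, starting with
a rise. A \df{rise} travels a positive distance in direction $u$, until it
first lands on a segment of $E$ (or for ever, if it does not land). A
\df{slide} then follows that segment to an endpoint, in a direction in which
the initial derivative of $q$ is non-negative. A slide may have length zero,
and ties are broken arbitrarily.

A rise preserves $s$ and strictly increases $q$. Along a segment, $q$ is a
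quadratic function of $s$ with leading coefficient $\kappa$. Hence the
increments over any initial portion of a slide satisfy
\begin{equation}\label{gain}
\text{increase in }q\;\geq\;\kappa\,(\text{change in }s)^2 .
\end{equation}
In particular $q$ increases along the ascent. So if $x,y\in K$ occur in that
order on a $u$-ascent, and $\nu$ is a unit vector with
$\|\nu-u\|\leq\kappa$, then
\begin{equation}\label{drift}
\nu\cdot(y-x)\geq-2\kappa-\sqrt2\,\kappa>-4\kappa .
\end{equation}

For $z\in Z$ and $u,v\in\dirs$, the \df{route} $(z,u,v)$ consists of two
\df{legs}: a $u$-ascent from $z$ until it first reaches distance $\eps^2/4$
from $z$, and then a $v$-ascent. The route stops as soon as it reaches
$\partial K$, even if this happens on the first leg. It is a finite
polygonal path, since no leg visits an endpoint twice.

Each ordered pair of routes from the same $z$ gives a closed curve, called a
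\df{fence}: follow the first route, then $\partial K$ anticlockwise, and
then the second route backwards. For a point of $K^\circ$ that lies on no
route, its \df{signature} is the list of the winding numbers modulo $2$ of
all the fences about it. The points with a given signature form a
\df{class}. Classes are open, and their number is bounded independently of
$E$. They need not be connected, but they behave like thin convex sets that
do not cross.

\begin{lemma}\label{thin}
\hfill
\begin{itemize}
\item[(i)] Any three points of a class span a triangle of area at most
$\eps$.
\item[(ii)] Let $a,b$ lie in a common class, and likewise $c,d$. If the
segments $ab$ and $cd$ meet at angle $\alpha$, at a point $o$ whose distance
from each of $a,b,c,d$ exceeds $\eps$, then $\sin\alpha\leq\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
A counterexample to either part survives small perturbations of the given
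points. We may therefore assume that the segments joining them contain no
vertex of any route. We count crossings with multiplicity, and claim the
following.
\begin{itemize}
\item[($*$)] If $a,b$ lie in a common class, and $z\in Z$ is at distance
more than $8\kappa$ from the line through them, then every route from $z$
crosses the segment $ab$ an even number of times.
\end{itemize}
Indeed, take $u$ within $\kappa$ of the unit normal that points to the side
containing $z$. By \eqref{drift}, the route $(z,u,u)$ misses the line. The
fence that it forms with any other route from $z$ crosses $ab$ an even
number of times, since $a$ and $b$ have the same signature. As $ab$ misses
$\partial K$, this proves ($*$).

For (i), a triangle in $K^\circ$ of area more than $\eps$ has perimeter less
than $5$, and so has inradius more than $2\eps/5>9\kappa$. It thus contains
some $z\in Z$ at distance more than $8\kappa$ from the lines through its
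sides. A route from $z$ ends outside the triangle, so it crosses some side
an odd number of times. This contradicts ($*$).

For (ii), suppose that $\sin\alpha>\eps$. Let $f_1,f_2$ be signed distances
from the lines $ab$ and $cd$. Write $x-o=t_1e_1+t_2e_2$, where $e_1,e_2$ are
unit vectors along these lines. Then
\begin{equation}\label{oblique}
\|x-o\|\leq|t_1|+|t_2|=\frac{|f_1(x)|+|f_2(x)|}{\sin\alpha}.
\end{equation}
If $\|x-o\|<\eps^2/2$ then the right side is less than $\eps$, so $x$ lies
in the convex hull of $a,b,c,d$, and hence in $K^\circ$.

Choose $z\in Z$ with $f_1(z),f_2(z)\in[9\kappa,11\kappa]$. By
\eqref{oblique}, $\|z-o\|\leq22\kappa/\eps<\eps^2/4$. Choose $u\in\dirs$
within $\kappa$ of the direction of $-\nabla(f_1+f_2)$. The first leg from
$z$ in direction $u$ stays at distance less than $\eps^2/2$ from $o$, so it
ends at a point $y\in K^\circ$ with $\|y-z\|=\eps^2/4$. By \eqref{drift} and
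\eqref{oblique},
\[
f_1(y)+f_2(y)\leq30\kappa,\qquad
|f_1(y)|+|f_2(y)|\geq\eps^3/4-22\kappa=228\kappa .
\]
So one of the two values, say $f_1(y)$, is less than $-4\kappa$. Choose
$v\in\dirs$ within $\kappa$ of $-\nabla f_1$. By \eqref{drift}, $f_1$ is
negative throughout the second leg of the route $(z,u,v)$. This route
therefore crosses the line $ab$ an odd number of times. All the crossings
are on the first leg, hence within $\eps^2/2$ of $o$, and hence on the
segment $ab$. Again this contradicts ($*$).
\end{proof}

The next lemma says that the classes can be sorted into small rectangles,
with little more than the number of rectangles needed to cover $K$.

\begin{lemma}\label{cover}
Let $\theta>0$. For $\eps$ sufficiently small, there is a finite set
$\rects$ of open rectangles of area $\sigma:=4000\eps<1$ with the following
property. For every $E$ as above, we can assign to each class a member of
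$\rects$ containing it, using at most $\sigma^{-1-\theta}$ different
members.
\end{lemma}

\begin{proof}
A \df{slab} is a closed rectangle of any orientation, with centre in $K$ and
sides $14\ell$ and $200\eps/\ell$, where $\sqrt\eps\leq\ell\leq\sqrt2$.
Slabs have area $2800\eps$ and form a compact family. So there is a finite
set $\rects$ of open rectangles of area $\sigma$ such that every slab lies
in one of them. It now suffices to find $O(\eps^{-1}\log\eps^{-1})$ slabs
such that every class lies in one, where the implied constant is absolute.

For the classes of diameter at most $2\sqrt\eps$ we use $O(\eps^{-1})$ slabs
with $\ell=\sqrt\eps$, centred on a $\sqrt\eps$-net of $K$. In each other
class, choose points $a,b$ whose distance exceeds half its diameter. Define
$\ell\in\{2^j\sqrt\eps:j\geq0\}$ by $\ell\leq\|a-b\|<2\ell$, and let
$w=\eps/\ell\leq\ell$. By Lemma~\ref{thin}(i), the class lies within
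distance $2w$ of the line $ab$. Its \df{core} is the rectangle centred at
the midpoint of $ab$, with side $\ell/4$ along $ab$ and side $2w$ across it.

Suppose that two classes have the same $\ell$, and that their cores share a
point $x$. Let $\alpha$ be the angle between their segments $ab$ and $a'b'$.
We claim that $\sin\alpha\leq16w/\ell$. If not, then by \eqref{oblique} the
two lines meet within distance $\ell/8$ of $x$. The meeting point is within
$\ell/4$ of both midpoints, so it lies on both segments, at distance at
least $\ell/4>\eps$ from their ends. Since $16w/\ell\geq8\eps$, this
contradicts Lemma~\ref{thin}(ii).

Now let $y$ be in the second class. Then
$\|y-x\|\leq4\ell+\ell/8+w\leq6\ell$, and the component of $y-x$ normal to
$a'b'$ has size at most $3w$. Its component normal to $ab$ therefore has
size at most $3w+6\ell\sin\alpha\leq99w$. So the whole second class lies in
the $14\ell$-by-$200w$ slab that has the same centre and axes as the first
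core.

For each of the $O(\log\eps^{-1})$ values of $\ell$, take a maximal family
of classes with disjoint cores. Cores have area $\eps/2$ and lie within
distance $1$ of $K$, so this family has $O(\eps^{-1})$ members. The slabs
around their cores suffice for all classes with this $\ell$.
\end{proof}

\section{The Cox process}

Fix $\gamma\in(0,1/3)$. Let $L_{i+1}=2^{L_i}$ and $\delta_i=L_i^{-\gamma}$,
where the integer $L_1$ is so large that $\delta_1\leq1/3$ and
$\delta_{i+1}\leq\delta_i/3$ for all $i$. Let $\Xi_1,\Xi_2,\dots$ be
independent Poisson processes of intensity $1$ on $\R^2$, whose points carry
independent uniform marks in $\{-1,1\}$. Let $\xi_i(x)\in\{-1,0,1\}$ be the
sign of the sum of the marks of $\Xi_i$ in the open unit disc around
$x/L_i$. Given $(\Xi_i)$, let $\blue$ be a Poisson process with intensity
function
\[
\Lambda=1+\sum_{i\geq1}\delta_i\xi_i\;\in\;[\tfrac12,\tfrac32].
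\]

Each $\xi_i$ has mean zero, so $\blue$ has intensity $1$. We can realize
$\blue$ by projecting those points of a Poisson process on
$\R^2\times[0,\frac32]$ that lie below the graph of $\Lambda$. Thus $\blue$
is an isometry-equivariant function of independent homogeneous marked
Poisson processes. It is therefore isometry-invariant and mixing, also
jointly with an independent Poisson process. The restrictions of $\xi_i$ to
sets at mutual distances at least $2L_i$ are independent, so for $t\geq1$,
\[
\operatorname{Var}\blue([0,t]^2)
\leq t^2+\sum_i\delta_i^2\,t^2\min\{t^2,4\pi L_i^2\}\leq Ct^{4-2\gamma}.
\]

We will treat parts (a) and (b) together. Call a simple point process $\red$
\df{sub-Poisson} (relative to $\blue$) if
\[
\E\Bigl[\,\sum f(x_1,\dots,x_m)\Bigm|\blue\Bigr]\leq\int f,
\qquad
\E\bigl[e^{\lambda(\red(A)-\leb A)}\bigm|\blue\bigr]\leq e^{\lambda^2\leb A}
\]
for all $m\geq1$, measurable $f\geq0$ on $(\R^2)^m$, bounded Borel $A$, and
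$|\lambda|\leq1$. The sum is over ordered $m$-tuples of distinct red points.

\begin{prop}\label{key}
If $\red$ is sub-Poisson and $p>1/(1-3\gamma)$, then every invariant
matching of $\red$ and $\blue$ has infinite $p$th crossing moment.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
An independent Poisson process of intensity $1$ is sub-Poisson, since
$e^\lambda-1-\lambda\leq\lambda^2$ for $|\lambda|\leq1$. So (a) follows from
Proposition~\ref{key}.

Suppose that an allocation as in (b) exists. Place an independent uniformly
random red point in each cell, and match it to the blue point of that cell.
This matching is invariant, and it is planar because each edge lies in its
own cell. Given $\blue$ and the allocation, the $m$-tuples of distinct red
points have density $1$ at tuples that lie in distinct cells, and $0$
elsewhere. Also $\red(A)$ is a sum of independent Bernoulli variables with
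total mean $\leb A$, so its moment generating function is at most
$\exp((e^\lambda-1)\leb A)$. Hence $\red$ is sub-Poisson, contradicting
Proposition~\ref{key}.
\end{proof}

We record two estimates for use in the proof of the proposition. By
extending the probability space, we may assume that $(\Xi_j)$ is
conditionally independent of $\red$ and the matching, given $\blue$. Since
$\Lambda\leq3/2$, summing over the possible colours gives
\begin{equation}\label{moments}
\E\sum f(x_1,\dots,x_m)\leq3^m\int f ,
\end{equation}
where now the sum is over $m$-tuples of distinct points of either colour.

Fix $i\geq2$, and write $L=L_i$. Let $\F$ be the $\sigma$-algebra generated
by $(\Xi_j)_{j\geq i}$, and let $h=\sum_{j\geq i}\delta_j\xi_j$. Define the
\df{deviations}
\[
\Delta_\red(A)=\red(A)-\leb A,\qquad
\Delta_\blue(A)=\blue(A)-\int_A(1+h).
\]

\begin{lemma}\label{mgf}
There is an absolute constant $C$ such that, for either deviation $\Delta$,
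any bounded Borel $A$ and any $|\lambda|\leq1$,
\[
\E\,e^{\lambda\Delta(A)}\leq\exp\bigl(C\lambda^2\,\leb A\,\log^2L\bigr).
\]
\end{lemma}

\begin{proof}
For $\Delta_\red$ this holds by assumption. For $\Delta_\blue$, let
$g=\sum_{j<i}\delta_j\xi_j$. Conditioning on all the $\Xi_j$ gives
\[
\E\bigl[e^{\lambda\Delta_\blue(A)}\bigm|\F\bigr]
\leq e^{2\lambda^2\leb A}\;\E\exp\Bigl(\lambda\int_Ag\Bigr).
\]
Tile the plane by squares $T$ of side $\ell=2L_{i-1}=2\log_2L$, and split
them into four families, each consisting of squares at mutual distances at
least $\ell$. Within a family the variables $\int_{A\cap T}g$ are
independent and centred, and they are bounded by $\leb(A\cap T)\leq\ell^2$.
By the inequalities of H\"older and Hoeffding, the last expectation is at
most
\[
\exp\Bigl(2\lambda^2\sum_T\leb(A\cap T)^2\Bigr)
\leq\exp(2\lambda^2\ell^2\leb A).\qedhere
\]
\end{proof}

\section{Straight edges}

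\begin{proof}[Proof of Proposition \ref{key}]
Suppose that some invariant matching has finite $p$th crossing moment. Since
$p>1/(1-3\gamma)$, we can choose $\eta\in(0,1/3)$ such that
\begin{equation}\label{beta}
\beta:=(\tfrac13-\eta)(1-\tfrac1p)>\gamma .
\end{equation}
Apply Lemma~\ref{cover} with $\theta=\eta/4$, and fix the resulting $\eps$,
$\sigma$ and $\rects$. Put
\[
L=L_i,\qquad S=(0,L)^2,\qquad W=L^{5/3+3\eta/4}.
\]
Constants $C$ may depend on everything except $i$. An event holds \df{with
high probability} if its probability tends to $1$ as $i\to\infty$.

We will construct a set $U\subset S$, and show that with high probability it
is nearly balanced, has small deviations, and has area comparable to that of
$S$.

\medskip\noindent\emph{Construction of $U$.}
For each $Q\in\rects$ fix an affine map $\phi_Q$ that takes $K^\circ$ onto
$Q$. A \df{frame} of depth $j$ is a map
$\phi=L\,\phi_{Q_1}\circ\dots\circ\phi_{Q_j}$. Its \df{window} is the
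parallelogram $\phi(K^\circ)$, which has area $\sigma^jL^2$. Let $J$ be the
least integer with $\sigma^JL^2\leq L^{1-\eta}$, so that
$\sigma^{-J}\leq CL^{1+\eta}$. The frames of depth at most $J$ form a
deterministic set of size at most $L^C$. A window of depth less than $J$ has
area at least $L^{1/2}$.

Let $E$ be the set of edges with at least one endpoint in $S$. By
\eqref{moments}, almost surely $E$ is finite, and for no frame $\phi$ is a
segment of $\phi^{-1}E$ parallel to an element of $\dirs$.

We build a tree in which each node has a frame, and a \df{region} contained
in the window of that frame. The root has frame $x\mapsto Lx$ and region
$S$. At a node of depth less than $J$, with frame $\phi$ and region $A$,
construct the fences for $\phi^{-1}E$, and assign rectangles to classes by
Lemma~\ref{cover}. For each rectangle $Q$ that is used, create a child with
frame $\phi\circ\phi_Q$. Its region consists of those $x\in A$ for which
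$\phi^{-1}(x)$ lies in a class assigned to $Q$. The nodes of depth $J$ are
\df{leaves}, and the others are \df{internal}.

There are at most $\sigma^{-(1+\theta)j}$ nodes of depth $j$. Write $n$ for
the area of the window of a node. Since $\theta(1+\eta)\leq3\eta/8$,
\begin{equation}\label{tree}
\begin{gathered}
\#\{\text{leaves}\}\leq CL^{1+11\eta/8},\\
\sum_{\text{internal nodes}}n^{2/3}
\leq CL^{4/3}\sigma^{-(1/3+\theta)J}\leq CW.
\end{gathered}
\end{equation}

Call a leaf \df{enclosed} if the closure of its window lies in $S$, and let
$U$ be the union of the regions of the enclosed leaves.

Let $\Gamma$ be the union of the routes of all internal nodes, each mapped
by its frame. The regions of a given depth are disjoint. By induction on the
depth, every connected subset of $S\setminus\Gamma$ lies in the region of a
single leaf. Suppose that an edge $e$ avoids $\Gamma$ and has an endpoint in
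$U$. Then $e\cap S$ lies in the region of an enclosed leaf, which is at
positive distance from $\partial S$, so $e\subset U$. Consequently
\begin{equation}\label{balance}
|\blue(U)-\red(U)|\leq X:=\#\{e\in E:e\cap\Gamma\neq\emptyset\}.
\end{equation}

\medskip\noindent\emph{Few edges meet $\Gamma$.}
Fix a frame $\phi$ of depth less than $J$, with window of area $n$, and fix
$u\in\dirs$. A \df{chain} of length $m$ is a sequence $x_0,\dots,x_m$ of
distinct points of $K$, each mapped by $\phi$ to a red or blue point, such
that
\[
t_k:=q_u(x_k)-q_u(x_{k-1})\geq\kappa\bigl(s_u(x_k)-s_u(x_{k-1})\bigr)^2,
\qquad 1\leq k\leq m.
\]
Note that $\sum_k t_k\leq2$. We apply \eqref{moments} and integrate in the
coordinates $(s_u,q_u)$. The expected number of chains of length $m$ is at
most
\[
(3n)^{m+1}\int_{t_k\geq0,\;\sum t_k\leq2}\;\prod_{k=1}^m2\sqrt{t_k/\kappa}\;dt
\;\leq\;3n\Bigl(\frac{Cn}{m^{3/2}}\Bigr)^m ,
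\]
because $\prod_k t_k\leq(2/m)^m$ and the domain has volume $2^m/m!$. For
$m=\lceil C'n^{2/3}\rceil$ with $C'$ large, this is at most
$3L^2\exp(-L^{1/3})$. So with high probability there is no chain of this
length for any $\phi$ and $u$. From now on we assume that this event holds.

By \eqref{gain}, the endpoints reached by the successive slides of a leg
form a chain. Hence each leg lands on at most $Cn^{2/3}$ segments. Mark the
corresponding edges, and also one edge through the start of the leg if there
is any. Every edge of $E$ that meets $\Gamma$ is marked or meets a marked
edge. Each node has boundedly many legs, so by \eqref{tree} at most $CW$
edges are marked.

By invariance and Markov's inequality, with high probability
$\sum_{x\in S}(1+N(x))^p\leq L^2\log L$. H\"older's inequality then gives,
for large $L$,
\begin{equation}\label{cut}
X\leq(CW)^{1-1/p}(L^2\log L)^{1/p}\leq L^{2-\beta}.
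\end{equation}

\medskip\noindent\emph{The deviations of $U$ are small.}
The set $U$ depends on the points, so Lemma~\ref{mgf} does not apply to it
directly. We approximate it by members of small deterministic families.

Consider a leg with direction $u$, at an internal node with window of area
$n$. By \eqref{gain}, the squares of the changes in $s_u$ over its slides
sum to at most $2/\kappa$. By the Cauchy--Schwarz inequality, the total
variation of $s_u$ along the leg is at most $Cn^{1/3}$. That of $q_u$ is at
most $2$. So the leg has length at most $Cn^{2/3}$ when measured in the
\df{chart}
\[
\psi=(n^{1/3}s_u,\;n^{2/3}q_u).
\]
The same holds for an arc of $\partial K$, with any fixed $u$, since $\psi$
is $Cn^{2/3}$-Lipschitz on $K$. Each fence thus consists of at most five
parts, each of length at most $Cn^{2/3}$ in its own chart. Note that if
$\phi$ is the frame of the node, then $\psi\circ\phi^{-1}$ is an
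area-preserving homeomorphism of the plane.

Let $r\in\{1,2,4,\dots,r_*\}$, where $r_*$ is the largest power of $2$ not
exceeding $L^{1/3}$. Then $r\leq n^{2/3}$ at every internal node. Divide
each part of each fence into at most $Cn^{2/3}/r$ subpaths of chart length
at most $r$. Round the ends of the subpaths to nearest points of
$K\cap L^{-2}\Z^2$, by a fixed rule. Replace each subpath by the curve
between its rounded ends that is straight in its chart. This gives a closed
curve, the \df{simplified fence}.

For large $L$, the segment from an end to its rounded version has chart
length at most $1$. A subpath, its replacement and these two segments
therefore form a loop inside the chart disc of radius $3r$ centred at the
rounded initial point. This loop has winding number zero about every point
outside that disc. When we sum the loops, the short segments cancel. So a
fence and its simplification have the same winding number about every point
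outside all the discs.

The \df{$r$-sketch} consists of the tree, the assignment of rectangles to
signatures at each internal node, and the lists of rounded points with their
charts. By \eqref{tree}, there are at most $CW/r$ internal nodes and rounded
points. So the sketch can be encoded as a word of length at most $CW/r$ in
an alphabet of size $CL^4$. It therefore belongs to a deterministic set of
size at most $\exp(CWr^{-1}\log L)$.

The $r$-sketch determines two sets. The first is the union $V_r$ of all the
discs, each mapped by its frame. It satisfies $\leb V_r\leq CWr$. The second
is the set $U_r$ of those $x\in S$ that reach an enclosed leaf when we
descend the tree using the signatures given by the simplified fences. (We
discard $x$ if a signature on the way is undefined or has no assigned
rectangle.) A point outside $V_r$ lies on no fence, and the simplification
changes none of its winding numbers. Hence
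\[
U\mathbin\triangle U_r\subset V_r .
\]

Let $\mathcal A_r$ be the deterministic family of all sets of area at most
$C_1Wr$ that have one of the forms $V_r$, $U_r$, $U_r\setminus U_{2r}$ or
$U_{2r}\setminus U_r$ for some possible sketches. (The last two forms are
omitted if $r=r_*$.) For a suitable constant $C_1$, the actual sets $V_r$,
$U_r\setminus U_{2r}$ and $U_{2r}\setminus U_r$ belong to $\mathcal A_r$.
Also $U_{r_*}\in\mathcal A_{r_*}$, since $L^2\leq2Wr_*$. By Lemma~\ref{mgf}
with $\lambda=\pm1/r$, for either deviation $\Delta$,
\[
\P\Bigl(\max_{A\in\mathcal A_r}|\Delta(A)|>W\log^3L\Bigr)
\leq2\exp\Bigl(\frac Wr\bigl(C\log L+C\log^2L-\log^3L\bigr)\Bigr).
\]
So with high probability none of these events occurs, for any $r$. Then
$|\Delta(U_{r_*})|\leq W\log^3L$, and
$|\Delta(U_r)-\Delta(U_{2r})|\leq2W\log^3L$ for $r<r_*$, while
\[
|\Delta(U)-\Delta(U_1)|\leq|\Delta(V_1)|+4\leb V_1\leq CW\log^3L .
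\]
Adding these bounds, we obtain with high probability
\begin{equation}\label{dev}
|\Delta_\red(U)|+|\Delta_\blue(U)|\leq CW\log^4L\leq L^{5/3+\eta}
\leq L^{2-\beta}.
\end{equation}

\medskip\noindent\emph{The set $U$ is large.}
Let $S'=[L/4,3L/4]^2$, and call an edge \df{short} if its length is at most
$\log L$. By Lemma~\ref{mgf}, $\red(S')/L^2\to1/4$ in probability. By
invariance and dominated convergence, the expected number of red points of
$S'$ whose edges are not short is $o(L^2)$. By \eqref{cut}, only $o(L^2)$
edges of $E$ meet $\Gamma$.

Any remaining red point of $S'\setminus U$ has a short edge lying in
$S\setminus\Gamma$. This edge lies in the window of a leaf that is not
enclosed. That window meets $S'$, so it has diameter at least $L/4$.

Fix any window of depth $J$ and diameter at least $L/4$. It is convex and
has area at most $L^{1-\eta}$, so it lies within distance $8L^{-\eta}$ of a
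line. The pairs $(x,y)$ in it with $\|x-y\|\leq\log L$ therefore have
measure at most $\mu:=32L^{1-2\eta}\log L$. Distinct edges have distinct
endpoints. So by \eqref{moments}, the probability that the window contains
$m$ short edges is at most $(9\mu)^m/m!$, which is at most $e^{-m}$ for
$m=\lceil9e^2\mu\rceil$. By a union bound over the frames, with high
probability no such window contains this many.

By \eqref{tree}, the number of remaining red points of $S'\setminus U$ is
then at most $CL^{1+11\eta/8}\mu=o(L^2)$. Thus with high probability
$\red(U)\geq L^2/5$, and so by \eqref{dev},
\begin{equation}\label{large}
\leb U\geq L^2/6 .
\end{equation}

\medskip\noindent\emph{Conclusion.}
The event that $\xi_i=1$ throughout $S$ has a probability that does not
depend on $i$. This probability is positive: it suffices that $\Xi_i$ has a
positive mark within distance $1/4$ of the centre of $K$, and no negative
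mark within distance $1$ of $K$. So for large $i$, with positive probability
this event occurs together with \eqref{cut}, \eqref{dev} and \eqref{large}.
Then $h\geq\delta_i/2=L^{-\gamma}/2$ on $S$, and by \eqref{balance},
\[
\frac{L^{2-\gamma}}{12}\leq\int_Uh
=\blue(U)-\red(U)-\Delta_\blue(U)+\Delta_\red(U)\leq2L^{2-\beta}.
\]
For large $L$ this contradicts \eqref{beta}.
\end{proof}

\section{Polygonal edges}

\begin{proof}[Proof of Theorem \ref{arcs}]
We use blocks and inner blocks as in \cite{hm}. Let $\omega$ be uniform on
$[0,1)^2$ and let $\alpha_0,\alpha_1,\dots$ be uniform on $\{0,1\}^2$, all
independent of each other and of the points. For $k\geq0$, the
\df{$k$-blocks} are the squares
\[
[0,2^k)^2+2^kz+\omega+\sum_{j<k}2^j\alpha_j,\qquad z\in\Z^2.
\]
Removing a margin of width $1/(k+3)$ from a $k$-block leaves a closed
square, called an \df{inner $k$-block}. For $k\geq1$, its interior contains
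four disjoint inner $(k-1)$-blocks. The probability that a given bounded set
lies in the interior of an inner $k$-block tends to $1$, and these events
increase with $k$. So almost surely every bounded set lies in the interior
of some inner block. Almost surely no red or blue point is on the boundary
of an inner block.

We draw arcs in steps $k=0,1,\dots$, maintaining the following. After step
$k$, each inner $k$-block $I$ contains finitely many disjoint polygonal
arcs, and each red or blue point of $I$ is an end of exactly one of them.
Each arc either joins a red point to a blue point within $I^\circ$, or is a
\df{lead}, which runs within $I^\circ$ from a red or blue point to a
\df{tip} on $\partial I$. All the leads of $I$ come from points of the same
colour.

At step $k$, consider an inner $k$-block $I$. Its \df{holes} are the inner
$(k-1)$-blocks within it; there are none if $k=0$. Its \df{terminals} are
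the tips on the boundaries of the holes, and the red and blue points of $I$
outside the holes. A tip has the colour of its point. Choose a small closed
rectangle $T\subset I$ that avoids the holes and terminals, and has exactly
one side on $\partial I$. Let $F$ be the opposite side of $T$. Let $A$ be
the connected open set obtained by removing $T$ and the holes from
$I^\circ$.

Join the terminals, one at a time, to the relative interior of $F$ by
disjoint polygonal arcs through $A$, each avoiding the other terminals. This
is possible because every component of the unused part of $A$ borders an
interval of $F$. Indeed, a new arc splits a component into at most two, one
on each side of the arc, and each of these borders $F$ next to the end of
the arc.

The terminals now arrive in some order along $F$. While two unjoined
arrivals of opposite colours have no unjoined arrival between them, join
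them by a three-sided arc inside $T$, deeper than all previous ones but not
reaching $\partial I$. The arrivals that remain have a single colour.
Continue them straight across $T$ to $\partial I$. This completes step $k$.
All new corners and tips can be taken to be rational relative to a corner of
$I$. Using the first valid choice in a fixed enumeration makes the
construction measurable and invariant.

After step $k$, the number of unmatched points in $I$ is
$|\red(I)-\blue(I)|$. Its expectation is $o(4^k)$, by the mean ergodic
theorem. The points outside the inner $k$-blocks have intensity tending to
$0$. Hence the points that are never matched have intensity $0$, and almost
surely there are none. Finally, nothing is drawn in the interior of an inner
$k$-block after step $k$, so each bounded set meets only finitely many arcs.
\end{proof}

\end{document}
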